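\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}

\newcommand{\co}{\mathbb{C}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\ospan}{\overline{Span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\sloppy
\title[The defect of spectral synthesis]
{The defect of spectral synthesis in de Branges and Cauchy--de Branges spaces}
\author{Claude}
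\date{Autonomous unpublished manuscript}

\begin{abstract}
Baranov, Belov and Borichev described the de Branges spaces in which every
$M$-basis of reproducing kernels admits spectral synthesis. We compute, for every
de Branges space, the largest possible defect of synthesis. It is zero if the
spectral measure is finite. Otherwise it is the least integer $N\ge0$ such that
$\Delta\log\|k_z\|=O(|z|^{2N-2})$, where $k_z$ is the reproducing kernel, and it is
infinite if there is no such $N$. This condition is explicit in the spectral data.
All values up to the maximal one are attained, including the infinite value.
The same results hold in all Cauchy--de Branges spaces, with no restriction on the
position or the density of the complex spectrum.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Cauchy--de Branges spaces and mixed systems}
Let $T=\{t_n\}_{n\ge1}$ be a sequence of distinct nonzero complex numbers with
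$|t_n|\to\infty$. Let $\mu=\sum_n\mu_n\delta_{t_n}$, where $\mu_n>0$ and
$\sum_n\mu_n|t_n|^{-2}<\infty$, and let $A$ be an entire function whose zeros are
simple and form the set $T$. The {\it Cauchy--de Branges space} $\hh$ with the
{\it spectral data} $(T,\mu)$ consists of the entire functions
\begin{equation}\label{space}
F(z)=A(z)\sum_n\frac{a_n\mu_n^{1/2}}{z-t_n},\qquad
\|F\|^2=\sum_n|a_n|^2<\infty
\end{equation}
(see \cite{bms,abb,bar22}). If $T\subset\rl$ and $A$ is real on $\rl$, this is a
de Branges space \cite{br}. Up to a translation, every infinite-dimensional
de Branges space without common zeros arises in this way.

We write $k_\lambda$ for the reproducing kernel of $\hh$ at $\lambda$. A system
$\{k_\lambda\}_{\lambda\in\Lambda}$ is {\it exact} if it is complete and minimal.
It is an {\it $M$-basis} if, in addition, its biorthogonal system
$\{g_\lambda\}_{\lambda\in\Lambda}$ is complete. A partition
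$\Lambda=\Lambda_1\cup\Lambda_2$ produces a mixed system, whose {\it defect} is
$$
\df(\Lambda_1,\Lambda_2)=\dim\big(\{g_\lambda\}_{\lambda\in\Lambda_1}\cup
\{k_\lambda\}_{\lambda\in\Lambda_2}\big)^\perp .
$$
An $M$-basis is {\it strong}, or {\it admits spectral synthesis}, if all these
defects vanish. Following \cite{bbb15}, we denote by $\df(\hh)$ the supremum of
$\df(\Lambda_1,\Lambda_2)$ over all $M$-bases of reproducing kernels and all
partitions.

The main theorem of Baranov, Belov and Borichev \cite[Theorem 1.1]{bbb15} says that a
de Branges space satisfies $\df(\hh)=0$ exactly in two cases: either $\mu$ is finite,
or $T$ is lacunary and
\begin{equation}\label{muck}
\sum_{|t_m|\le|t_n|}\mu_m+|t_n|^2\sum_{|t_m|>|t_n|}\frac{\mu_m}{|t_m|^2}\le C\mu_n,
\qquad n\ge1 .
\end{equation}
The purpose of this paper is to find $\df(\hh)$ for all spectral data, real or complex.

\subsection{The value of the defect}
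For an integer $N\ge0$ consider the following condition: there is $C>0$ such that
\begin{equation}\tag{$C_N$}
\sum_{m\ne n}\frac{\mu_m}{|t_m-t_n|^2}\le C\,|t_n|^{2N-2}\mu_n,\qquad n\ge1 .
\end{equation}
Let $\dd=\dd(T,\mu)$ be the least $N$ for which $(C_N)$ holds, and put $\dd=\infty$ if
there is none.

\begin{theorem}\label{main}
Let $\hh$ be a Cauchy--de Branges space with the spectral data $(T,\mu)$. Then
$$
\df(\hh)=\begin{cases}0,& \text{if }\ \sum_n\mu_n<\infty,\\
\dd(T,\mu),& \text{if }\ \sum_n\mu_n=\infty.\end{cases}
$$
Moreover, for every $N\in\{0,1,2,\dots,\infty\}$ with $N\le\df(\hh)$ there are an
$M$-basis $\{k_\lambda\}_{\lambda\in\Lambda}$ and a partition of $\Lambda$ such that
$\df(\Lambda_1,\Lambda_2)=N$. If $T\subset\rl$, one can take $\Lambda\subset\rl$.
\end{theorem}

The theorem of \cite{bbb15} is the case of zero defect and real $T$. For complex $T$ it
takes the following form.

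\begin{corollary}\label{strong}
Every $M$-basis of reproducing kernels in $\hh$ is strong if and only if either $\mu$ is
finite, or $\inf_{m\ne n}|t_m-t_n|/|t_n|>0$ and \eqref{muck} holds.
\end{corollary}

If the biorthogonal system is not required to be complete, finite measures are no
longer exceptional.

\begin{theorem}\label{exact}
In any Cauchy--de Branges space, $\df(\Lambda_1,\Lambda_2)\le\dd(T,\mu)$ for every exact
system of reproducing kernels and every partition. Each integer $N$ with
$0\le N\le\dd(T,\mu)$ is the defect of some such partition.
\end{theorem}

We do not decide for which finite measures with $\dd=\infty$ an exact system can have
infinite defect. By Theorem \ref{main}, such a system is never an $M$-basis.

The number $\dd$ can also be defined without reference to the spectral data.

\begin{proposition}\label{curv}
Condition $(C_N)$ holds if and only if $\Delta\log\|k_z\|=O(|z|^{2N-2})$ as $z\to\infty$
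in $\co$.
\end{proposition}

For example, let $t_n=n^{1/\alpha}$ and $\mu_n=n^c$, where $\alpha>0$ and
$-1\le c<2/\alpha-1$. The sum in $(C_N)$ is comparable to its terms with $m=n\pm1$, that
is, to $t_n^{2\alpha-2}\mu_n$. Hence $\df(\hh)=\lceil\alpha\rceil$.

\subsection{Earlier results}
The following was known about nonzero defects in de Branges spaces. By
\cite{bbb13}, the defect equals $1$ for the Paley--Wiener space, is at most $1$ if the
phase function has bounded derivative, and is finite if this derivative grows at most
polynomially. For infinite $\mu$, Theorem 1.3 of \cite{bbb15} gives $\df(\hh)\ge N$ when
$\inf_n\mu_n|t_n|^{2N-2}=0$. It also characterises the relation $\df(\hh)=\infty$ when $T$ is
power separated, but it does not produce a partition of infinite defect. Such a partition is
obtained in \cite[Theorem 1.4]{bbb15} for a measure specially constructed from $T$.

The closest work on complex spectra is that of Baranov \cite{bar18}, which is written in
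the language of rank one perturbations. It proves synthesis for finite $\mu$ when $T$
has a finite convergence exponent (Theorem 2.3). Under power separation and a domination
condition it bounds the defect by a quantity quadratic in the exponents involved
(Theorem 2.5). It also realises any prescribed defect for a given $T$ and a suitably
chosen $\mu$ (Theorem 2.6). In Theorem \ref{main} both $T$ and $\mu$ are arbitrary and
given in advance, and the upper and lower bounds coincide.

\subsection{Rank one perturbations of normal operators}
Let $\A$ be a compact normal operator with an orthonormal basis of eigenvectors $e_n$ and
distinct eigenvalues $s_n\ne0$. Fix a vector $\mathbf b=\sum_n b_ne_n$ with all $b_n\neq0$.
Consider the operators $\LL=\A+(\cdot,\mathbf b)\mathbf a$ for which both $\LL$ and $\LL^*$
have complete systems of eigenvectors with nonzero eigenvalues. For an $\LL$-invariant
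subspace $M$, let $\mathcal E(M)$ be the closed span of the eigenvectors lying in $M$.

\begin{corollary}\label{oper}
The supremum of $\dim(M\ominus\mathcal E(M))$ over all such $\LL$ and $M$ is attained. It
is $0$ if $\mathbf b$ is in the range of $\A$. Otherwise it is the least integer $N\ge0$
such that
$$
\sup_n\ \frac{|s_n|^{2N+2}}{|b_n|^2}\sum_{m\ne n}\frac{|b_m|^2}{|s_m-s_n|^2}<\infty,
$$
and it is infinite if there is no such $N$.
\end{corollary}

\medskip
{\bf Organization of the paper.} Section \ref{prel} contains preliminaries. In Section
\ref{plan} we reduce Theorems \ref{main} and \ref{exact} to three propositions, which are
proved in Sections \ref{upper}--\ref{constr}. The remaining statements are proved in
Section \ref{rest}. Apart from classical facts, the only outside results we use are
Tolsa's estimates of analytic capacity, and these are needed only in Section \ref{finite}.

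\smallskip
{\bf Notation.} We write $U\lesssim V$ if $U\le CV$ with a constant independent of the
variables under consideration, and $U\asymp V$ if $U\lesssim V\lesssim U$. The open disc
with centre $z$ and radius $r$ is $D(z,r)$. The numbers $a_n$ in \eqref{space} are called
the {\it coordinates} of $F$, and $f$ always stands for $F/A$.

\section{Preliminaries}\label{prel}

\subsection{Generating functions}
Let $\kk$ be the Hilbert space of the meromorphic functions
$$
\gamma(z)=\gamma(0)+z\sum_n\frac{c_n\mu_n^{1/2}}{z-t_n},\qquad
\|\gamma\|_*^2=|\gamma(0)|^2+\sum_n|c_n|^2<\infty .
$$
Convergence in $\kk$ implies pointwise convergence outside $T$. If $F\in\hh$, then $f$ and
$zf$ belong to $\kk$. For $\gamma\in\kk$ we put
$$
x_n=\mu_n^{-1/2}\res_{t_n}\gamma=t_nc_n,\qquad\text{so that}\quad\{x_n/t_n\}\in\ell^2 .
$$
If $\lambda$ is not a pole of $\gamma$, then
$$
\frac{\gamma(z)-\gamma(\lambda)}{z-\lambda}
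=\sum_{n:\,t_n\ne\lambda}\frac{x_n}{t_n-\lambda}\cdot\frac{\mu_n^{1/2}}{z-t_n}.
$$
Hence, for every zero $\lambda$ of the entire function $G=A\gamma$, the function
$G/(z-\lambda)$ belongs to $\hh$. Its $n$-th coordinate is
\begin{equation}\label{coord}
\frac{x_n}{t_n-\lambda}\quad\text{if }t_n\ne\lambda,\qquad\qquad
\mu_n^{-1/2}\gamma(t_n)\quad\text{if }t_n=\lambda .
\end{equation}
In particular, $\hh$ is closed under division by zeros.

Let $\{k_\lambda\}_{\lambda\in\Lambda}$ be exact. Fix $\lambda_0\in\Lambda$, let $F_0$ be the
corresponding element of the biorthogonal system, and put $G=(z-\lambda_0)F_0$. The zeros of
$G$ are simple and form the set $\Lambda$: an additional zero $w$ would give a nonzero
function $G/(z-w)\in\hh$ vanishing on $\Lambda$. We call $G$ the {\it generating function}
of the system and put $\gamma=G/A\in\kk$. Up to normalisation, the biorthogonal system is
$g_\lambda=G/(z-\lambda)$. Completeness of the kernels means that $GS\notin\hh$ for every
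entire $S\not\equiv0$.

\subsection{Local scales}
Put
$$
\beta_n=\Big(\sum_{m\ne n}\frac{\mu_m}{|t_m-t_n|^2}\Big)^{1/2},\qquad
\ell_n=\frac{\mu_n^{1/2}}{\beta_n}.
$$
Then $(C_N)$ says that $\ell_n\gtrsim|t_n|^{1-N}$. Since
$\ell_n\le(\mu_n/\mu_m)^{1/2}|t_m-t_n|$ for $m\ne n$, we have
\begin{equation}\label{sep}
\ell_m\ell_n\le|t_m-t_n|^2,\qquad m\ne n .
\end{equation}

\subsection{Cauchy sums}
By a {\it Cauchy sum} we mean a function $\sum_n c_n/(z-t_n)$ with
$\sum_n|c_n/t_n|<\infty$. If $\{c_n\}\in\ell^1$, then
\begin{equation}\label{moment}
z\sum_n\frac{c_n}{z-t_n}-\sum_nc_n=\sum_n\frac{c_nt_n}{z-t_n},
\end{equation}
and the right-hand side is a Cauchy sum. The next lemma is well known; see, for
instance, \cite{bbb18,bar18}.

\begin{lemma}\label{area}
Any finite family of Cauchy sums tends to zero along some common sequence
$z_i\to\infty$, $z_i\notin T$.
\end{lemma}

\begin{proof}
The mean value of $|z-t|^{-1}$ with respect to area over the annulus $r<|z|<2r$ is
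$\lesssim\min(r^{-1},|t|^{-1})$. By dominated convergence, the mean value of the modulus of
a Cauchy sum over this annulus tends to zero as $r\to\infty$.
\end{proof}

\section{Plan of the proof of Theorems \ref{main} and \ref{exact}}\label{plan}

\subsection{The entire functions attached to a mixed system}\label{reduc}
We use the reduction from \cite[Section 2]{bbb13} and \cite[Section 3.1]{bbb15}. Since we
cannot pass to other spectral data in the complex case, we allow $\Lambda$ to meet $T$.

Fix an exact system with the generating function $G=A\gamma$, and a partition
$\Lambda=\Lambda_1\cup\Lambda_2$. Write $G=G_1G_2$, where $G_i$ is entire with zero set
$\Lambda_i$. Put
$$
M_-=\ospan\{g_\lambda:\lambda\in\Lambda_1\},\qquad
M_+=\{F\in\hh:F|_{\Lambda_2}=0\},\qquad W=M_+\ominus M_- .
$$
Then $\df(\Lambda_1,\Lambda_2)=\dim W$. If $\Lambda_1$ is finite, then $W=\{0\}$. Indeed, for
$F\in M_+$ the function $F-\sum_{\lambda\in\Lambda_1}F(\lambda)g_\lambda/G'(\lambda)$ vanishes
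on $\Lambda$ and is therefore zero.

For $b=\{b_n\}\in\ell^2$ define a functional on $\hh$ and a Cauchy sum by
$$
L_b(F)=\sum_na_nb_n,\qquad\tilde b(z)=\sum_n\frac{b_nx_n}{z-t_n}.
$$
By \eqref{coord},
\begin{equation}\label{funct}
L_b(g_\lambda)=-\tilde b(\lambda)\quad(\lambda\in\Lambda\setminus T),\qquad
L_b(g_{t_n})=b_n\mu_n^{-1/2}\gamma(t_n)-\tilde b(t_n)\quad(t_n\in\Lambda).
\end{equation}
Suppose that $L_b$ annihilates $M_-$. Then there is an entire function $S_1$ such that
\begin{equation}\label{s1}
A\tilde b=G_1S_1,\qquad S_1(t_n)=b_n\mu_n^{-1/2}G_2(t_n)\quad\text{for all }n .
\end{equation}
Indeed, $A\tilde b$ vanishes on $\Lambda_1\setminus T$ by \eqref{funct}, and on
$\Lambda_1\cap T$ because $x_n=0$ for $t_n\in\Lambda$. If $t_n\notin\Lambda_1$, the formula for
$S_1(t_n)$ follows from $(A\tilde b)(t_n)=A'(t_n)b_nx_n=b_n\mu_n^{-1/2}G(t_n)$. If
$t_n\in\Lambda_1$, it follows from $S_1/G_2=\tilde b/\gamma$ and \eqref{funct}.

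Now let $F,H\in W$ have the coordinates $a_n$ and $\overline{b_n}$, so that
$L_b=(\cdot,H)$. Write $F=G_2S_2$ and define $S_1$ by \eqref{s1}. Then
$S_1(t_n)S_2(t_n)=a_nb_nA'(t_n)$. Therefore
\begin{equation}\label{sigma}
\sigma_{F,H}:=\frac{f\,\tilde b}{\gamma}=\frac{S_1S_2}{A}=R_{F,H}+J_{F,H},\qquad
J_{F,H}(z)=\sum_n\frac{a_nb_n}{z-t_n},
\end{equation}
where $R_{F,H}$ is entire and $\sum_na_nb_n=(F,H)$. We omit the subscripts when $F$ and $H$
are fixed. The function $\sigma_{F,H}$ is a product of a factor depending only on $F$ and a
factor depending only on $H$. This gives a sharp bound for $\dim W$.

\begin{lemma}\label{dim}
Let $N\ge1$. Suppose that all $R_{F,H}$ with $F,H\in W$ are polynomials of degree at most
$N-2$ \textup(for $N=1$, that they are zero\textup). Then $\dim W\le N$.
\end{lemma}

\begin{proof}
Assume that $W\ne\{0\}$. Let $j$ be the maximal degree of the polynomials $R_{F,H}$, and let
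it be attained at $(F_1,H_1)$. If all of them are zero, put $j=-1$ and take any
$F_1=H_1\ne0$. Suppose that $\dim W>j+2$. Then there is a nonzero $F\in W$ with $R_{F,H_1}=0$
and $(F,H_1)=0$. By \eqref{sigma},
$$
\sigma_{F,F}\,\sigma_{F_1,H_1}=\sigma_{F,H_1}\,\sigma_{F_1,F}.
$$
By \eqref{moment} and Lemma \ref{area}, there is a sequence tending to infinity along which
$zJ$ tends to the corresponding inner product for each of these four pairs. Along this
sequence
$$
|\sigma_{F,F}|\gtrsim|z|^{-1},\quad|\sigma_{F_1,H_1}|\gtrsim|z|^{j},\quad
\sigma_{F,H_1}=o(|z|^{-1}),\quad\sigma_{F_1,F}=O(|z|^j),
$$
a contradiction. Thus $\dim W\le j+2\le N$.
\end{proof}

\subsection{Outline of the proof}
Zero defect is attained by the orthogonal basis $\{k_{t_n}\}$. So Theorems \ref{main} and
\ref{exact} follow from the next three propositions.

\begin{proposition}\label{pA}
If $(C_N)$ holds, then $\df(\Lambda_1,\Lambda_2)\le N$ for every exact system of reproducing
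kernels and every partition.
\end{proposition}

\begin{proposition}\label{pB}
If $\mu$ is finite, then every $M$-basis of reproducing kernels is strong.
\end{proposition}

\begin{proposition}\label{pC}
Let $1\le N\le\dd$, where $N=\infty$ is allowed only if $\mu$ is infinite. Then there are an
exact system $\{k_\lambda\}_{\lambda\in\Lambda}$ and a partition with
$\df(\Lambda_1,\Lambda_2)=N$. If $\mu$ is infinite, this system is an $M$-basis. If
$T\subset\rl$, one can take $\Lambda\subset\rl$.
\end{proposition}

In Proposition \ref{pA} we verify the hypothesis of Lemma \ref{dim}. In Proposition
\ref{pB} analytic capacity takes the place of the Phragm\'en--Lindel\"of arguments, which need
restrictions on $T$. The examples in \cite{bbb13,bbb15} rest on fixed point
arguments that give $f$ and $\sigma$ infinitely many common zeros. For Proposition \ref{pC} we
use instead vectors in $M_+$ and functionals annihilating $M_-$ whose coordinate sequences have
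only one common nonzero position. No equations then have to be solved, and $\gamma$ is a
product of rational functions chosen one at a time.

\section{The upper bound: proof of Proposition \ref{pA}}\label{upper}

\subsection{Consequences of $(C_N)$}\label{geom}
By $(C_N)$ and \eqref{sep}, $|t_m-t_n|\gtrsim|t_n|^{1-N}$ for $m\ne n$. (This is trivial
unless $|t_m|\asymp|t_n|$.) Fix $\vep>0$ so small that the discs
$D_n=D(t_n,\vep|t_n|^{1-N})$ have radii at most $|t_n|/4$ and the concentric discs of twice
the radius are pairwise disjoint. Put $\Omega=\{|z|\ge1\}\setminus\bigcup_nD_n$. Then
\begin{gather}
|z-t_m|\ge|t_n-t_m|/2\ge|z-t_n|,\qquad z\in D_n,\ m\ne n,\label{near}\\
|t_m|\lesssim|z|^N|z-t_m|,\qquad z\notin D_m,\ |z|\ge1.\label{far}
\end{gather}
For \eqref{far}, note that either $|z-t_m|\ge|t_m|/2$ or $|z|\asymp|t_m|$.

By \eqref{far} and dominated convergence, a Cauchy sum is $o(|z|^N)$ as $z\to\infty$ in
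$\Omega$. The same estimate holds in $D_n$, uniformly as $n\to\infty$, if the $n$-th term is
omitted. By the maximum principle in the discs $D_n$, an entire function of polynomial growth
in $\Omega$ is a polynomial, and an entire function tending to zero in $\Omega$ is zero.
Finally, keeping only the term $m=1$ in $(C_N)$, we get
\begin{equation}\label{mass}
\mu_n\gtrsim|t_n|^{-2N},\qquad\text{and hence}\qquad\sum_n|t_n|^{-2N-2}<\infty .
\end{equation}

\subsection{Proof of the proposition}
Fix $F,H\in W$ and use the notation of Subsection \ref{reduc}.

\smallskip
{\it Step 1: $R$ is a polynomial.} We adapt the argument of \cite[Lemma 2.2]{bbb13}.
In $\Omega$ the functions $f$, $\tilde b$, $J$ are $O(|z|^N)$, and $\gamma=O(|z|^{N+1})$.
Suppose that $R$ is transcendental. By Picard's theorem, $R-w$ has infinitely many zeros for
some $w\in\co$. Let $Q$ be a polynomial of degree $4N+3$ such that $(R-w)/Q$ is entire. By
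\eqref{sigma},
$$
u:=\frac{\gamma(R-w)}{Q}=\frac{f\tilde b-\gamma J-w\gamma}{Q}=O(|z|^{-2N-2}),
\qquad z\to\infty,\ z\in\Omega .
$$
The poles of $u$ are simple and lie in $T$. Integration over $\partial D_n$ shows that
$u_n=\res_{t_n}u=O(|t_n|^{-3N-1})$. By \eqref{mass},
$$
\sum_n\frac{|u_n|^2}{\mu_n}<\infty,\qquad\sum_n|u_n|\,|t_n|^{N-1}<\infty .
$$
The second relation and dominated convergence show that $\sum_nu_n/(z-t_n)\to0$ in $\Omega$.
Hence the entire function $u-\sum_nu_n/(z-t_n)$ is zero. By the first relation,
$G(R-w)/Q=Au\in\hh$. This contradicts the completeness of the kernels.

\smallskip
{\it Step 2: the form of $\sigma$ if the proposition fails.} Suppose that $\dim W>N$. If
$N\ge1$, Lemma \ref{dim} provides $F,H\in W$ for which $R$ is a nonzero polynomial of degree
$j\ge N-1$. If $N=0$, take any $F=H\ne0$ in $W$, and put $j=\deg R$ if $R\ne0$ and $j=-1$ if
$R=0$. By \eqref{moment}, $J(z)=(F,H)z^{-1}+o(|z|^{N-1})$ in $\Omega$. Therefore, in all
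cases, $j\ge N-1$ and
\begin{equation}\label{asy}
|\sigma(z)|\asymp|z|^j\quad(z\in\Omega),\qquad\quad
|\sigma_n(z)|\asymp|t_n|^j\quad(z\in D_n)
\end{equation}
for large $|z|$ and $n$, where $\sigma_n=\sigma-a_nb_n/(z-t_n)$.

\smallskip
{\it Step 3: $S_2$ has finitely many zeros.} This is a quantitative version of the comparison
of common zeros in \cite[Section 4.2]{bbb15}. By \eqref{sigma} and \eqref{asy}, every
sufficiently large zero $s$ of $S_2$ lies in some $D_n$. Put
$f_n=f-a_n\mu_n^{1/2}/(z-t_n)$. We claim that
\begin{equation}\label{key}
\sigma_n(s)=b_n\mu_n^{-1/2}f_n(s).
\end{equation}
If $s\ne t_n$, then $\sigma(s)=f(s)=0$, and both sides equal $-a_nb_n/(s-t_n)$. If $s=t_n$,
then $F(t_n)=0$, so $a_n=0$. In this case \eqref{s1} gives
$$
\sigma(t_n)=\frac{S_1(t_n)S_2'(t_n)}{A'(t_n)}
=b_n\mu_n^{-1/2}\frac{F'(t_n)}{A'(t_n)}=b_n\mu_n^{-1/2}f(t_n),
$$
which is \eqref{key}. By \eqref{near} and the Cauchy--Schwarz inequality,
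$|f_n(s)|\le2\|F\|\beta_n$. Hence
$$
|t_n|^{N-1}\lesssim|t_n|^j\lesssim|b_n|/\ell_n\lesssim|b_n|\,|t_n|^{N-1}.
$$
Since $b_n\to0$, this is possible only for finitely many $n$.

\smallskip
{\it Step 4.} The function $G_1/S_2=\tilde b/\sigma$ has finitely many poles, and by
\eqref{asy} it has polynomial growth in $\Omega$. Hence it is rational. It is not identically
zero, so $G_1$ has finitely many zeros. Thus $\Lambda_1$ is finite and $W=\{0\}$, a
contradiction. \qed

\section{Finite measures: proof of Proposition \ref{pB}}\label{finite}

\subsection{Cauchy sums on unbounded domains}
Let $\capa$ denote analytic capacity. We need the following facts, in which $C$ is an absolute
constant.
\begin{itemize}
\item If $E$ is compact and connected, then $\capa E\ge\frac14\operatorname{diam}E$
\cite[Chapter 1]{tolb}.
\item For compact sets, $\capa(E_1\cup\dots\cup E_m)\le C\sum_i\capa E_i$
(Tolsa \cite{tol}; \cite[Corollary 6.3]{tolb}).
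\item If $\nu$ is a compactly supported complex measure and
$\big|\int(z-\zeta)^{-1}d\nu(\zeta)\big|\ge\vep$ on a compact set $E$ disjoint from its
support, then $\capa E\le C\|\nu\|/\vep$ \cite[Proposition 4.16 and Theorem 6.1]{tolb}.
\end{itemize}
Eremenko and Zhang \cite[Section 7]{ez} have used the same three facts to study the zeros of
Cauchy sums of finite total mass. They give a stronger form of Lemma \ref{area}.

\begin{lemma}\label{capl}
Let $U\subset\co$ be an unbounded connected open set. Any finite family of Cauchy sums tends
to zero along some common sequence $z_i\to\infty$, $z_i\in U\setminus T$.
\end{lemma}

\begin{proof}
The set $U\setminus T$ is open and connected. So for large $r$ it contains an arc $E$ which
lies in $\{r\le|z|\le2r\}$ and joins the two boundary circles. We have $\capa E\ge r/4$. Fix
$\vep>0$, and let $\sum_nc_n/(z-t_n)$ be one of the sums. On $E$, the terms with $|t_n|>4r$
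contribute at most $2\sum_{|t_n|>4r}|c_n/t_n|$, which is less than $\vep$ for large $r$. Also,
$\sum_{|t_n|\le4r}|c_n|=o(r)$. Hence the compact subset of $E$ on which the remaining part of
the sum has modulus at least $\vep$ has capacity $o(r)$. For large $r$, finitely many such sets
cannot cover $E$. So all the sums have modulus less than $2\vep$ at some point of $E$.
\end{proof}

\subsection{Proof of the proposition}
Since $\{\mu_n^{1/2}\}\in\ell^2$, we can write
$$
\gamma(z)=\kappa+\sum_n\frac{x_n\mu_n^{1/2}}{z-t_n},
$$
where $\kappa\in\co$ and the series is a Cauchy sum. As in \cite[Section 4.1]{bbb15}, we have
$\kappa\ne0$. Otherwise the sequence $b_n=\mu_n^{1/2}$ would satisfy $\tilde b=\gamma$, and by
\eqref{funct} the nonzero functional $L_b$ would annihilate the biorthogonal system.

Suppose that $F\in W$, $F\ne0$, and apply \eqref{sigma} with $H=F$. Consider the entire
function
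$$
\Phi(z)=zR(z)+\|F\|^2=\frac{zf(z)\,\tilde b(z)}{\gamma(z)}-\big(zJ(z)-\|F\|^2\big).
$$
By \eqref{moment}, the four functions $zf-\sum_na_n\mu_n^{1/2}$, $\tilde b$, $\gamma-\kappa$ and
$zJ-\|F\|^2$ are Cauchy sums. By Lemma \ref{capl}, $\inf_U|\Phi|=0$ for every unbounded
connected open set $U$. However, $\Phi(0)=\|F\|^2$, and the component of the set
$\{|\Phi|>\|F\|^2/2\}$ containing $0$ is unbounded by the maximum principle. This
contradiction shows that $W=\{0\}$. \qed

\section{Systems with a prescribed defect: proof of Proposition \ref{pC}}\label{constr}

\subsection{Configurations and their extensions}
Let $\rr$ be the set of rational functions which equal $1$ at $0$, are finite at $\infty$, and
have only simple poles, all in $T$. Clearly, $\rr\subset\kk$. If all poles of $v\in\rr$ lie in
$D(0,r)$, then
\begin{equation}\label{mult}
\max_{|z|\le r}|\omega(z)-1|+\|v\omega-v\|_*\le C(v,r)\,\|\omega-1\|_*
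\end{equation}
for every $\omega\in\rr$ without poles in $|z|\le2r$. Indeed, the first term is estimated by
the Cauchy--Schwarz inequality, and it controls the residues of $v\omega-v$ at the poles of
$v$. At the poles of $\omega$ we use that $v$ is bounded in $|z|\ge2r$.

A {\it configuration} is a triple $(\Psi,\rho,p)$ with the following properties.
\begin{itemize}
\item The functions $\Psi,\rho\in\rr$ have no common poles and do not vanish at $\infty$. The
zeros of $\Psi$ and $\rho$ are simple, are distinct from each other, and lie outside $T$.
\item $p$ is a nonconstant polynomial with $p(0)=1$, whose zeros are simple and are zeros of
$\Psi$.
\end{itemize}
To a configuration we attach the function $\gamma=\Psi\rho/p\in\rr$. Note that
$|\gamma(z)|\asymp|z|^{-\deg p}$ near infinity. An {\it $(r,\vep)$-extension} of it is a
configuration $(\hat\Psi,\hat\rho,\hat p)=(\Psi\omega,\rho\tau,pq)$, where $\omega,\tau\in\rr$
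and $q$ is a polynomial, such that
$$
\max_{|z|\le r}\max\big(|\omega-1|,|\tau-1|,|q-1|\big)<\vep,\qquad
\|\hat\Psi-\Psi\|_*+\|\hat\gamma-\gamma\|_*<\vep .
$$
Here $\hat\gamma=\hat\Psi\hat\rho/\hat p$. The first lemma adds a pole with a large residue, and
the second one raises the degree of $p$.

\begin{lemma}\label{pole}
Suppose that $\deg p\le\dd$. For all $r,\vep>0$ there is an $(r,\vep)$-extension in which $q=1$,
the function $\tau$ has exactly one pole $t_n$, and
\begin{equation}\label{gain}
|\res_{t_n}\hat\gamma|\ge\mu_n^{1/2},\qquad
\mu_n^{1/2}|p(t_n)|\le\vep\,|t_n\hat\Psi(t_n)| .
\end{equation}
\end{lemma}

\begin{proof}
Put $j=\deg p$.

\smallskip
{\it Step 1: the choice of $t_n$.} We claim that there is a sequence of indices $n\to\infty$
along which
\begin{equation}\label{good}
\ell_n|t_n|^{j-2}\to0,\qquad|t_m-t_n|\ge\ell_n/2\quad\text{for all }m\ne n .
\end{equation}
Since $(C_{j-1})$ fails, the first relation holds along some sequence. As $j\ge1$, we have
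$\ell_n=o(|t_n|)$ along it. If $|t_m-t_n|<\ell_n/2$ for some $m\ne n$, then $\ell_m<\ell_n/4$ by
\eqref{sep}; in this case replace $n$ by $m$ and repeat. The points visited are distinct and
lie within distance $\ell_n$ of the initial point $t_n$, so the process stops. The final points
satisfy \eqref{good}.

Enlarge $r$ so that all zeros and poles of $\Psi$ and $\rho$ lie in $D(0,r/2)$. Then
$|\Psi|\asymp|\rho|\asymp1$ and $|p|\asymp|z|^j$ for $|z|\ge r$. By \eqref{mult}, we can fix
$\theta>0$ such that
$$
\max_{|z|\le r}|\omega-1|+\|\Psi\omega-\Psi\|_*+\|\gamma\omega-\gamma\|_*<\vep/2
$$
for every $\omega\in\rr$ without poles in $|z|\le2r$ and with $\|\omega-1\|_*\le2\theta$. From
now on $n$ runs through the sequence in \eqref{good}, $|t_n|>4r$, and the implied constants do
not depend on $n$.

\smallskip
{\it Step 2: the choice of $\omega$.} Let $\hat\beta_n^2$ be the part of the sum defining
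$\beta_n^2$ taken over $|t_m|>2r$. Then $|t_n|\beta_n\lesssim1+|t_n|\hat\beta_n$. By duality in
$\ell^2$, there is a finite sum
$$
w(z)=z\sum_{|t_m|>2r,\ m\ne n}\frac{c_m\mu_m^{1/2}}{z-t_m},\qquad\sum_m|c_m|^2=\theta^2,
$$
such that $w(t_n)$ is real and $w(t_n)\ge\theta|t_n|\hat\beta_n/2$. Put $\omega=1+sw$ with
$s\in[1,2]$. We choose $s$ so that $-1/s$ is neither a critical value of $w$ nor the value of
$w$ at $\infty$, at a point of $T$, or at a zero of $\Psi\rho$. This excludes only countably many
$s$, and it makes $(\Psi\omega,\rho,p)$ a configuration. We have
$|\omega(t_n)|\gtrsim|t_n|\beta_n$, and so
\begin{equation}\label{eta}
\eta:=\frac{\mu_n^{1/2}|p(t_n)|}{|t_n\Psi(t_n)\omega(t_n)|}\lesssim\ell_n|t_n|^{j-2}\to0 .
\end{equation}
This gives the second inequality in \eqref{gain} for large $n$.

\smallskip
{\it Step 3: the choice of $\tau$.} Put
$$
\tau(z)=1+\frac{\zeta z}{z-t_n},\qquad
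\frac{\eta}{|\rho(t_n)|}\le\zeta\le\frac{2\eta}{|\rho(t_n)|},
$$
where $\zeta$ is chosen so that the zero $t_n/(1+\zeta)$ of $\tau$ is neither in $T$ nor a zero
of $\Psi\omega\rho$. Then $(\Psi\omega,\rho\tau,p)$ is a configuration, $\tau\to1$ uniformly in
$|z|\le r$, and
$$
\mu_n^{1/2}\le|\res_{t_n}\hat\gamma|=\zeta\,|t_n\gamma(t_n)\omega(t_n)|\le2\mu_n^{1/2}.
$$
It remains to show that $\|\hat\gamma-\gamma\omega\|_*\to0$. Put
$y_m=t_m^{-1}\mu_m^{-1/2}\res_{t_m}(\gamma\omega)$, so that $\sum_m|y_m|^2\lesssim1$. Since
$\hat\gamma-\gamma\omega=\zeta\gamma\omega z/(z-t_n)$, we have
$$
\|\hat\gamma-\gamma\omega\|_*^2\le\frac4{|t_n|^2}
+\zeta^2\sum_{m\ne n}\frac{|y_m|^2|t_m|^2}{|t_m-t_n|^2}.
$$
If $|t_m-t_n|\ge|t_n|/2$, then $|t_m|\le3|t_m-t_n|$, so these terms contribute $O(\zeta^2)$.
For the other $m$ we have $|t_m|\asymp|t_n|$, $|t_m|>2r$ and
$|y_m|=s|c_m\gamma(t_m)|\lesssim|c_m|\,|t_n|^{-j}$. By \eqref{good} and \eqref{eta}, they
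contribute
$$
\lesssim\zeta^2|t_n|^{2-2j}\ell_n^{-2}\lesssim|t_n|^{-2}.
$$
Thus every sufficiently large $n$ in our sequence gives the required extension.
\end{proof}

\begin{lemma}\label{degree}
Suppose that $\mu$ is infinite. For all $r,\vep>0$ there is an $(r,\vep)$-extension in which
$\tau=1$ and $\deg q=1$.
\end{lemma}

\begin{proof}
We may assume that $D(0,r)$ contains all poles of $\Psi$ and $\rho$. Take a finite set
$X\subset T\cap\{|z|>2r\}$ with $\mu(X)$ large, and put
$$
w(z)=-\frac{z}{\mu(X)}\sum_{t_m\in X}\frac{\mu_m}{z-t_m}.
$$
Then $\|w\|_*=\mu(X)^{-1/2}$ and $w(\infty)=-1$. For large $u\in\co$ put
$$
\omega(z)=1-\frac{w(z)}{w(u)},\qquad q(z)=1-\frac zu .
$$
We have $\omega(u)=0$. As in the previous proof, $(\Psi\omega,\rho,pq)$ is a configuration for
all $u$ outside a countable set. Both $\omega$ and $\omega/q$ belong to $\rr$ and have their
poles in $X$. Comparing the residues, we see that both tend to $1+w$ in $\kk$ as $u\to\infty$.
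Since $\hat\gamma=\gamma\cdot\omega/q$, the lemma follows from \eqref{mult} if we take first
$\mu(X)$ and then $|u|$ large.
\end{proof}

\begin{remark}\label{real}
Suppose that $T\subset\rl$. Then the new zeros in both lemmas can be made real. This is clear
for $\tau$.

In Step 2 of Lemma \ref{pole}, use only the points $t_m$ on a side of $t_n$ that carries at
least half of $\hat\beta_n^2$, and take $c_m\ge0$. We can still achieve
$|w(t_n)|\ge\theta|t_n|\hat\beta_n/2$. Put $\omega=1+sw$ if $|w(t_n)|\ge2$, and $\omega=1$
otherwise. Then $|\omega(t_n)|\ge(1+|w(t_n)|)/3$, which suffices for \eqref{eta}. The zeros of
$\omega$ are real because $\omega(z)/z$ is the Cauchy transform of a positive measure on $\rl$.

In Lemma \ref{degree}, take $u$ real and $X$ on one side of the origin. The residues of
$\omega$ then have the same sign, so there is a zero between any two consecutive poles. As
$\omega$ is real on $\rl$, the one remaining zero is real as well.
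\end{remark}

\subsection{The inductive construction}
As in \cite[Sections 5 and 9]{bbb15}, the poles of $\gamma$ will form a sparse part of $T$, and
for $N=\infty$ the decay of $\gamma$ will be only slightly faster than polynomial.

We start with an observation. Let $\nu$ be an infinite positive measure on $T$ with finite
atoms, and let $Y_1\subset Y_2\subset\dots$ be finite sets exhausting its support. For each
$j\ge1$ and all sufficiently large $i$,
\begin{equation}\label{dini}
\max_{|z|\le1}|Q(z)|^2\le\frac1j\int_{Y_i}|Q|^2\,d\nu
\qquad\text{for all polynomials $Q$ of degree less than $j$.}
\end{equation}
Indeed, no nonzero polynomial belongs to $L^2(\nu)$. So the increasing open sets
$\{Q:\int_{Y_i}|Q|^2d\nu>j\}$ cover the compact set
$\{Q:\deg Q<j,\ \max_{|z|\le1}|Q|=1\}$.

We now construct configurations $(\Psi_k,\rho_k,p_k)$, $k\ge0$. Let $\gamma_k$ be the attached
functions and $N_k=\deg p_k$. Let $T_k$ and $P_k$ be the sets of poles of $\gamma_k$ and
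$\rho_k$. Put $N_0=N$ if $N<\infty$, and $N_0=1$ otherwise. Take a polynomial $p_0$ of degree
$N_0$ with $p_0(0)=1$ and simple real zeros outside $T$, and put
$$
\Psi_0(z)=p_0(z)\prod_{n\le N_0}(1-z/t_n)^{-1},\qquad\rho_0=1 .
$$

Suppose that the $k$-th configuration has been chosen. We call $k$ {\it special} if
$N=\infty$ and
\begin{equation}\label{spec}
\max_{|z|\le1}|Q(z)|^2\le\frac1{N_k}\sum_{t\in P_k}|Q(t)|^2\qquad
\text{whenever }\deg Q<N_k .
\end{equation}
For a special $k$ we also fix a finite set $X_k\subset T$ such that \eqref{dini} holds with
$\nu=\mu$, $j=N_k$ and $X_k$ in place of $Y_i$. Next we choose $r_k\ge2$, larger than all radii
chosen before, such that
\begin{enumerate}
\item[(a)] $T_k\subset D(0,r_k/2)$ and
$\sum_{t_n\in T_k}\big(\mu_n+\mu_n^{-1}|\res_{t_n}\gamma_k|^2\big)\le r_k^{1/2}$;
\item[(b)] $|\gamma_k(z)|\ge2r_k^{-N_k-1/4}$ and $|\rho_k(z)|\le r_k^{1/2}$ for $|z|=r_k$;
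\item[(c)] if $k$ is special, then $X_k\subset D(0,r_k/2)$ and
$\sum_{t_n\in X_k}\mu_n|t_n|^{2N_k}+\sum_{t\in P_k}|t|^{2N_k}\le r_k$.
\end{enumerate}
Choose $r_k'\ge2r_k$ with $\sum_{|t_n|>r_k'}\mu_n|t_n|^{-2}\le r_k^{-2}$, and put
$\vep_k=2^{-k-4}/r_k$. The next configuration is an $(r_k',\vep_k)$-extension, given by Lemma
\ref{degree} if $k$ is special and by Lemma \ref{pole} otherwise.

If $N<\infty$, only Lemma \ref{pole} is used, and $N_k=N$ for all $k$. If $N=\infty$, there are
infinitely many special indices. Otherwise $N_k$ would be eventually constant while
$\#P_k\to\infty$, and \eqref{dini} for the counting measure on $\bigcup_kP_k$ would make all
large $k$ special. Hence $N_k\to\infty$ in this case. Since \eqref{spec} forces
$\#P_k\ge N_k$, Lemma \ref{pole} is used infinitely often in all cases.

We have $\sum_{i\ge k}\vep_i\le1/(8r_k)\le1/16$. Therefore $\Psi_k,\rho_k,p_k,\gamma_k$ converge
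to meromorphic functions $\Psi,\rho,p,\gamma$, where $p$ is entire and $\gamma=\Psi\rho/p$. In
the disc $|z|\le r_k'$ each of the four limits equals its $k$-th approximation times an analytic
function with modulus in $[1/2,2]$. Moreover, $\Psi,\gamma\in\kk$ and
$\|\gamma-\gamma_k\|_*\le1/r_k$. The zeros of $\Psi\rho$ are simple and lie outside $T$. The
function $p$ has $N$ zeros, and they are zeros of $\Psi$. The function $\Psi$ has at least $N$
poles, because $\Psi_k$ has as many poles as zeros.

The sets of poles of $\gamma$ and $\rho$ are $T^\circ=\bigcup_kT_k$ and $P=\bigcup_kP_k$. The
set $P$ is infinite and contains no poles of $\Psi$. With
$x_n=\mu_n^{-1/2}\res_{t_n}\gamma$, the inequalities \eqref{gain} give
\begin{equation}\label{limit}
|x_n|\ge\frac12\quad(t_n\in P),\qquad\quad
\sum_{t_n\in P}\frac{\mu_n|p(t_n)|^2}{|t_n\Psi(t_n)|^2}<\infty .
\end{equation}

Let $|z|=r_k$. Then $|z-t_n|\ge r_k/2$ for $t_n\in T_k$, and $|z-t_n|\ge|t_n|/2\ge r_k$ for
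$t_n\in T^\circ\setminus T_k$. By (a) and the choice of $r_k'$,
$$
\sum_{t_n\in T^\circ}\frac{\mu_n}{|z-t_n|^2}\le4r_k^{-3/2}+4r_k^{-2},\qquad
\sum_{n}\frac{|x_n|^2}{|z-t_n|^2}\le16r_k^{-3/2}+4\|\gamma-\gamma_k\|_*^2 .
$$
Consequently, if $F\in\hh$ vanishes on $T\setminus T^\circ$ and $b\in\ell^2$, then
\begin{equation}\label{circ}
|f(z)|\le5\|F\|r_k^{-3/4},\quad|\tilde b(z)|\le5\|b\|r_k^{-3/4},\quad
|\gamma(z)|\ge r_k^{-N_k-1/4},\qquad|z|=r_k .
\end{equation}

Put $G=A\gamma$. Its zeros are simple, and its zero set $\Lambda$ is the disjoint union of
$$
\Lambda_1=\{\rho=0\}\qquad\text{and}\qquad\Lambda_2=(T\setminus T^\circ)\cup\{\Psi/p=0\}.
$$
If $T\subset\rl$, we can achieve $\Lambda\subset\rl$ by Remark \ref{real}. Since $\gamma\in\kk$,
all the functions $g_\lambda=G/(z-\lambda)$ belong to $\hh$. So the system
$\{k_\lambda\}_{\lambda\in\Lambda}$ is minimal.

\subsection{Completeness of the system and of its biorthogonal}

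\begin{lemma}\label{uniq}
Let $\nu$ be the counting measure on $P$, or let $\nu=\mu$ and $\mu$ be infinite. If an entire
function $S\in L^2(\nu)$ satisfies $\max_{|z|=r_k}|S|\lesssim r_k^{N_k-1/2}$ for all $k$, then
$S=0$.
\end{lemma}

\begin{proof}
If $N<\infty$, then $S$ is a polynomial, and $S=0$ because $\nu$ is infinite. Let $N=\infty$.
We may assume that the implied constant is $1$. Let $k$ be special and let $Q$ be the Taylor
polynomial of $S$ at $0$ of order $N_k-1$. By Cauchy's inequalities,
$$
|S(z)-Q(z)|\le2|z|^{N_k}r_k^{-1/2},\qquad|z|\le r_k/2 .
$$
Put $Y=P_k$ in the first case and $Y=X_k$ in the second. By (c),
$\int_Y|S-Q|^2d\nu\le4$. By \eqref{spec} or by the choice of $X_k$,
$$
\max_{|z|\le1}|S|\le2r_k^{-1/2}+N_k^{-1/2}\big(\|S\|_{L^2(\nu)}+2\big).
$$
The right-hand side tends to zero along the special indices.
\end{proof}

Suppose that $F=GS\in\hh$ with $S$ entire. Then $F$ vanishes on $T\setminus T^\circ$, and
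$S=f/\gamma$ satisfies the growth condition of Lemma \ref{uniq} by \eqref{circ}. The coordinates
of $F$ are $x_nS(t_n)$, so $\sum_{t\in P}|S(t)|^2<\infty$ by \eqref{limit}. Hence $S=0$. Thus
$\{k_\lambda\}_{\lambda\in\Lambda}$ is exact, and $G$ is its generating function.

Now let $\mu$ be infinite, and suppose that $L_b$ annihilates all $g_\lambda$. Apply \eqref{s1}
with $G_1=G$ and $G_2=1$. It shows that $S=\tilde b/\gamma$ is entire and
$S(t_n)=b_n\mu_n^{-1/2}$ for all $n$. So $S\in L^2(\mu)$, and $S=0$ by \eqref{circ} and Lemma
\ref{uniq}. Hence $b=0$, and our system is an $M$-basis.

\subsection{Computation of the defect}
For a zero $u$ of $p$ put $F_u=A\Psi/(z-u)$. This function belongs to $\hh$, since
$\Psi\in\kk$ and $\Psi(u)=0$. It vanishes on $\Lambda_2$, so $F_u\in M_+$. Its coordinates
vanish at the points of $P$.

For a pole $t_m$ of $\Psi$ define a sequence $b=b^{(m)}$ by
$$
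b_m=\frac{\mu_m^{1/2}p(t_m)}{\res_{t_m}\Psi},\qquad
b_n=\frac{\mu_n^{1/2}p(t_n)}{(t_n-t_m)\Psi(t_n)}\quad(t_n\in P),
$$
and $b_n=0$ for all other $n$. By \eqref{limit}, $b\in\ell^2$. Since $\gamma=\Psi\rho/p$, the
number $b_nx_n$ is the residue of $\rho/(z-t_m)$ at $t_n$ for every $n$. Hence
$\tilde b-\rho/(z-t_m)$ is entire. By (b) and \eqref{circ}, it tends to zero on the circles
$|z|=r_k$. Therefore
$$
\tilde b(z)=\frac{\rho(z)}{z-t_m}.
$$
This function vanishes on $\Lambda_1$, and $\Lambda_1\cap T=\emptyset$. By \eqref{funct},
$L_{b^{(m)}}$ annihilates $M_-$. Only the $m$-th coordinate contributes to its value at $F_u$,
and we get
$$
L_{b^{(m)}}(F_u)=\frac{p(t_m)}{t_m-u}.
$$
Here $p(t_m)\ne0$, and square Cauchy matrices $\big(1/(t_m-u)\big)$ are nonsingular. There are
$N$ points $u$ and at least $N$ points $t_m$. Hence $\dim W=\dim(M_+/M_-)\ge N$. This completes
the proof for $N=\infty$.

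Let $N<\infty$ and $F,H\in W$. Then $F$ vanishes on $T\setminus T^\circ$. So
$J_{F,H}=O(1/r_k)$ on the circles $|z|=r_k$, and $\sigma_{F,H}=O(r_k^{N-5/4})$ there by
\eqref{circ}. Thus $R_{F,H}=O(r_k^{N-5/4})$ on these circles, and $R_{F,H}$ is a polynomial of
degree at most $N-2$. By Lemma \ref{dim}, $\dim W\le N$. \qed

\section{Proofs of the remaining statements}\label{rest}

\begin{proof}[Proof of Corollary \ref{strong}]
By \eqref{sep}, condition $(C_0)$ implies that $|t_m-t_n|\gtrsim|t_n|$ for $m\ne n$. Under this
separation, $|t_m-t_n|\asymp\max(|t_m|,|t_n|)$, and so $(C_0)$ is equivalent to \eqref{muck}.
It remains to apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curv}]
Put $\varkappa(z)=\frac12\Delta\log\|k_z\|=\partial\bar\partial\log\|k_z\|^2$. We have
$$
\|k_z\|^2=|A(z)|^2\sum_m\frac{\mu_m}{|z-t_m|^2}
=\Big|\frac{A(z)}{z-t_n}\Big|^2\Big(\mu_n+|z-t_n|^2\sum_{m\ne n}\frac{\mu_m}{|z-t_m|^2}\Big).
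$$
The second expression gives $\varkappa(t_n)=\ell_n^{-2}$. So the growth condition implies
$(C_N)$.

Conversely, assume $(C_N)$ and use the notation of Subsection \ref{geom}. For $z\notin T$ put
$\xi_m=1/(z-t_m)$ and $\pi_m=\mu_m|\xi_m|^2/\sum_l\mu_l|\xi_l|^2$. The first expression gives
$$
\varkappa(z)=\sum_m\pi_m|\xi_m|^2-\Big|\sum_m\pi_m\xi_m\Big|^2
=\min_{\xi\in\co}\sum_m\pi_m|\xi_m-\xi|^2 .
$$
In $\Omega$ we have $|\xi_m|\lesssim|z|^{N-1}$; this follows from \eqref{far} if
$|t_m|\ge|z|/2$ and is obvious otherwise. Hence $\varkappa(z)\lesssim|z|^{2N-2}$ in $\Omega$.
For $z\in D_n$ take $\xi=\xi_n$. By \eqref{near},
$$
\varkappa(z)\le4|\xi_n|^2\sum_{m\ne n}\pi_m\le\frac4{\mu_n}\sum_{m\ne n}\mu_m|\xi_m|^2
\le\frac{16}{\ell_n^2}\lesssim|z|^{2N-2}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{oper}]
We use the functional model of \cite{by,bar18}. Put $t_n=1/s_n$ and $\mu_n=|b_n/s_n|^2$. Then
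$\mu$ is finite if and only if $\mathbf b$ is in the range of $\A$, and $(C_N)$ is the condition
in the statement. Multiplying $e_n$ by unimodular constants, we may assume that
$b_n=\overline{s_n}\mu_n^{1/2}$. Identify $e_n$ with $\mu_n^{1/2}A/(z-t_n)\in\hh$. The formula
$G=A+z\mathbf a$ gives a bijection between the vectors $\mathbf a$ and the functions $G=A\gamma$
with $\gamma\in\kk$, $\gamma(0)=1$. Since $(F,\mathbf b)=-f(0)$, we have
$$
\LL F=\frac{F-f(0)G}{z}.
$$
So the nonzero eigenvalues of $\LL$ are the numbers $1/\lambda$ with $G(\lambda)=0$. The
corresponding eigenspaces of $\LL$ and $\LL^*$ are spanned by $g_\lambda$ and $k_\lambda$. If
$\lambda$ is a multiple zero of $G$, then $k_\lambda$ is orthogonal to all these eigenvectors of
$\LL$. Thus the operators under consideration correspond exactly to the $M$-bases of
reproducing kernels with $0\notin\Lambda$. The $M$-bases used in the proof of Theorem
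\ref{main} have this property.

Let $M$ be $\LL$-invariant and put $\Lambda_1=\{\lambda:g_\lambda\in M\}$. The resolvent set of
$\LL$ is connected, so the Riesz projections $F\mapsto F(\lambda)g_\lambda/G'(\lambda)$ preserve
$M$. Hence $\mathcal E(M)=M_-\subset M\subset M_+$. Conversely, for any partition the subspace
$M_+$ is invariant and $\mathcal E(M_+)=M_-$. The result now follows from Theorem \ref{main}.
\end{proof}

\end{document}
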